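\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\widehat{\mathcal H}}

\title{\bf A short proof of the degree formula\\ for multigraded Hurwitz forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pratt, Sodomaco and Sturmfels bounded the degrees of multigraded Hurwitz forms, with equality for polynodal varieties. We give a short, self-contained proof of their theorem. Irreducibility comes from the conormal bundle. The bound is the Riemann--Hurwitz formula for one pencil. Equality follows by comparing the curves obtained by omitting one equation at a time. For irreducibility, tangency must be imposed at generic points of the variety. Two examples show that this is necessary.
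\end{abstract}

\section{Introduction}

We begin with two equations in two unknowns $s$ and $t$:
\begin{equation}\label{eq:system}
a_0+a_1s^2+a_2s^2t \,\,=\,\, b_0+b_1s+b_2t \,\,=\,\, 0 .
\end{equation}
Eliminating $t$ leaves the cubic $a_0b_2+(a_1b_2-a_2b_0)s^2-a_2b_1s^3$. Its discriminant is $-a_0b_2F$, where
\[
F\,\,=\,\,4\,(a_1b_2-a_2b_0)^3\,+\,27\,a_0a_2^2b_1^2b_2 .
\]
This irreducible polynomial of bidegree $(3,3)$ is a \emph{multigraded Hurwitz form}. It detects the products of two lines that are tangent to the surface $X\subset\bP^2\times\bP^2$ parametrized by
\begin{equation}\label{eq:surface}
(s,t)\,\,\mapsto\,\,\bigl(\,[1:s^2:s^2t]\,,\,[1:s:t]\,\bigr).
\end{equation}

Hurwitz forms in one projective space belong to the higher associated hypersurfaces of Gel'fand, Kapranov and Zelevinsky \cite{GKZ}. Sturmfels \cite{Stu} found their degree by passing to a curve section. For products of projective spaces, Chow forms are due to Osserman and Trager \cite{OT}, and Hurwitz forms to Dogan, Erg\"ur and Tsigaridas \cite{DET} and to Pratt, Sodomaco and Sturmfels \cite{PSS}. They have since appeared in particle physics \cite{HMPS} and in game theory \cite{NPST}.

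The main result of \cite{PSS} is its Theorem 3.4. It asserts that the Hurwitz locus is irreducible, it bounds the degree, and it says that the bound is attained for polynodal varieties. The proof there, which is the only one we know, runs an induction with Bertini's irreducibility theorem and then passes to the dual of a projected curve. Two facts are used without proof. One is that a certain determinantal fiber is irreducible; see \cite{Pok} for the theory behind such statements. The other is that projecting the curve preserves its degree and genus.

Our proof needs neither the determinantal fiber nor the induction. Recording the conormal vector of a tangency turns the incidence into the image of an open set in a bundle. This is the idea of the Cayley trick, as used in \cite{CCDDS,GKZ}. The bound needs no hypothesis on the curve section: each point of the Hurwitz locus on a generic pencil is a critical value of one function on that curve. For equality we use Pl\"ucker's class formula, as in \cite{PSS,Stu}, and we reprove it in a few lines. The new step is to study the curve that omits one equation by means of the curves that omit the others.

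One point in the statement needs care. The definition in \cite[eqn (8)]{PSS} allows tangency at every smooth point of $X$, whereas the proof there identifies the incidence with the closure of its part over a dense open subset of $X$. These two versions differ. For the first, \emph{the irreducibility claim is false}, and (\ref{eq:system}) is a counterexample. We prove the entire theorem for the second. We also prove the bound and the equality for the codimension one part of the first.

Section \ref{sec2} sets up the definitions and proves irreducibility. Section \ref{sec3} proves the degree formula. We work over $\bC$. Besides dimension theory and Riemann--Hurwitz, we use Bertini--Kleiman transversality \cite{Kle}: in a homogeneous space, a generic translate of a subvariety meets a given variety in the expected dimension, and transversally along the smooth loci.

\section{Definitions and Irreducibility}\label{sec2}

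Let $X$ be an irreducible variety of dimension $d$ and codimension $c$ in $\bP=\bP^{n_1}\times\cdots\times\bP^{n_\ell}$. For $S\subseteq[\ell]$, write $\pi_S$ for the projection onto the factors in $S$, and set $p_j=\pi_j(p)$. Fix $\alpha\in\bN^\ell$ with $|\alpha|=c$ and $\alpha_j<n_j$ for all $j$. The product of Grassmannians $\bG_\alpha=\prod_j\bG(\alpha_j,n_j)$ parametrizes the products $L=L_1\times\cdots\times L_\ell$ of linear spaces with $\dim L_j=\alpha_j$. A generic $L$ meets $X$ transversally in $\delta_\alpha$ points.

Each $L$ is cut out by $d$ linear forms $h_1,\ldots,h_d$. The $n_j-\alpha_j\geq 1$ forms that define $L_j$ make up \emph{block $j$}. We number the forms so that $h_j$ lies in block $j$ for all $j\in[\ell]$. Differentials at a point $p\in L$ are taken in affine charts around the points $p_j$.

Let $U$ be the set of $p\in X_{\rm reg}$ such that, for every $S$, the point $\pi_S(p)$ is smooth on $\pi_S(X)$ and $T_pX$ maps onto its tangent space. This set is open and dense, by generic smoothness. We call $(p,L)$ a \emph{Hurwitz pair} if $p\in U\cap L$ and
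\begin{equation}\label{eq:pair}
\begin{matrix}
L \text{ is not transverse to } X \text{ at } p, \text{ while}\\
\pi_S(L) \text{ is transverse to } \pi_S(X)_{\rm reg} \text{ at } \pi_S(p) \text{ for all } S\subsetneq[\ell].
\end{matrix}
\end{equation}
Since $p\in U$, this condition can be restated as follows:
\begin{equation}\label{eq:relation}
\begin{matrix}
dh_1,\ldots,dh_d \text{ are linearly dependent on } T_pX,\\
\text{and every nontrivial relation among them involves all $\ell$ blocks.}
\end{matrix}
\end{equation}
The \emph{Hurwitz locus} $\cH^\alpha_X\subsetneq\bG_\alpha$ is the closure of the set of all $L$ that occur in Hurwitz pairs. If it is a hypersurface, its equation in Pl\"ucker coordinates is the \emph{Hurwitz form} ${\rm Hu}^\alpha_X$. If not, then ${\rm Hu}^\alpha_X=1$. We write $u\in\bN^\ell$ for the degree of ${\rm Hu}^\alpha_X$. As in \cite{PSS}, the empty set counts as irreducible.

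\begin{proposition}\label{prop:irr}
The set of Hurwitz pairs is irreducible, and hence so is $\cH^\alpha_X$.
\end{proposition}

\begin{proof}
A relation in (\ref{eq:relation}) is the same as a conormal vector $\xi=(\xi_1,\ldots,\xi_\ell)\in\bigoplus_jT^*_{p_j}\bP^{n_j}$ of $X$ at $p$ that vanishes on $T_pL$. It involves block $j$ if and only if $\xi_j\neq0$. Let $Z$ be the set of such triples $(p,\xi,L)$ with $p\in U\cap L$ and all $\xi_j\neq 0$. The pairs $(p,\xi)$ form an open set in the conormal bundle of $U$. Given $(p,\xi)$, the space $L_j$ is any $\alpha_j$-plane through $p_j$ in the hyperplane determined by $\xi_j$. So $Z$ is a bundle over that open set whose fiber is a product of Grassmannians. Hence $Z$ is irreducible. It is an open condition on $Z$ that the $dh_a$ become independent on $T_pX$ after deleting any one block. The open set so defined maps onto the set of Hurwitz pairs.
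\end{proof}

The same proof applies to the pairs satisfying (\ref{eq:relation}) with $p$ in any dense open subset of $X_{\rm reg}$. A nonempty open subset of $Z$ dominates $X$, so all these choices give the same locus $\cH^\alpha_X$. On $X_{\rm reg}$ itself, (\ref{eq:relation}) is the block version of a non-degenerate multiple root \cite{CCDDS}.

By contrast, imposing (\ref{eq:pair}) on all of $X_{\rm reg}$ gives a locus $\hH^\alpha_X\subsetneq\bG_\alpha$ which can be larger than $\cH^\alpha_X$. This is the literal reading of \cite[eqn (8)]{PSS}. We write $\hat u\in\bN^\ell$ for the degree of the union of its components of codimension one.

\begin{example}\label{ex:surface}
Let $X$ be the surface (\ref{eq:surface}) and $\alpha=(1,1)$, so $\delta_\alpha=3$. All hypotheses of \cite[Theorem 3.4]{PSS} hold. Both projections of $X$ equal $\bP^2$, so the second line of (\ref{eq:pair}) is automatic. The $(s,t)$-plane is a smooth open subset of $X$, and it meets $U$ in $\{s\neq0\}$. At a generic zero of $F$, the system (\ref{eq:system}) has a double root with $s\neq 0$. Hence ${\rm Hu}^\alpha_X=F$. If $a_0=0$, then there is a double root at $(0,-b_0/b_2)$. Thus $\hH^\alpha_X$ contains the two hypersurfaces $\{F=0\}$ and $\{a_0=0\}$, and it is reducible.
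\end{example}

For $\ell=1$, extra components caused by singular points were noted in \cite{GGTV}. The extra component above comes from smooth points of $X$ at which $d\pi_1$ vanishes.

\section{The Degree Formula}\label{sec3}

A \emph{generic curve section} of $X$ is a curve $X\cap L'$, where $L'\in\bG_\beta$ is generic and $|\beta|=c+1$. Its geometric genus is denoted $g_\beta$. For a curve with $r$ components, we mean the sum of their geometric genera minus $r-1$, which agrees with \cite[Example 6.2]{PSS}. See Remark \ref{rmk:genus} for the other convention. The variety $X$ is \emph{polynodal} if each generic curve section is mapped by each $\pi_S$, $S\neq\emptyset$, onto a curve whose only singularities are nodes.

\begin{theorem}\label{thm:main}
Let $X\subset\bP$ be irreducible of codimension $c$. Suppose that $|\alpha|=c$, $\delta_\alpha\geq2$, and $\alpha_i<n_i$ for all $i$. Then $\cH^\alpha_X$ is irreducible, and
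\begin{equation}\label{eq:bound}
u_i\,\,\leq\,\,\hat u_i\,\,\leq\,\,2\,(g_{\alpha+e_i}+\delta_\alpha-1)\qquad\text{for all } i\in[\ell].
\end{equation}
If $X$ is polynodal, then equality holds throughout (\ref{eq:bound}).
\end{theorem}

The further hypothesis $n_i\geq2$ in \cite{PSS} is not needed. In Example \ref{ex:surface}, both curve sections are rational, so the bound is $(4,4)$. It is not attained by $F$, because $\pi_1$ maps one of these curves, and $\pi_2$ the other, onto a cuspidal cubic. The next example shows that $\hH^\alpha_X$ can be reducible even when $X$ is smooth and polynodal.

\begin{example}
Let $Q\subset\bP^4$ be a smooth quadric, and let $X\subset\bP^4\times\bP^3$ be the graph of its projection from a point $o\in Q$. Thus $X$ is the blow-up of $Q$ at $o$. Generic curve sections are plane sections of $Q$, and their projections are smooth conics or lines. So $X$ is polynodal. For $\alpha=(2,2)$ we have $\delta_\alpha=2$ and $u=(2,2)$. Let $\widetilde L_2\subset\bP^4$ be the cone over $L_2$ with vertex $o$. Points of $\cH^\alpha_X$ have the property that $L_1\cap\widetilde L_2$ is not transverse to $Q$.

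Now take $L$ generic subject to $o\in L_1$. Then $L_1\cap\widetilde L_2$ is a generic line through $o$, so $L\notin\cH^\alpha_X$. However, $X\cap L$ contains a line in the exceptional plane. Its points satisfy (\ref{eq:pair}), since $L_1$ is transverse to $Q$ at $o$ and $\pi_2(X)=\bP^3$. Hence $\hH^\alpha_X$ strictly contains the hypersurface $\cH^\alpha_X$.
\end{example}

We prepare the proof with two standard facts about curves.

\begin{lemma}\label{lem:components}
Let $C$ be a generic curve section of $X$. If $\pi_i(C)$ is infinite, then $\pi_i$ is non-constant on every component of $C$.
\end{lemma}

\begin{proof}
The pairs $(p,L')\in X\times\bG_\beta$ with $p\in L'$ form a bundle over $X$. It is irreducible of dimension $\dim\bG_\beta+1$. The pairs that are isolated in their fiber under $(p,L')\mapsto(p_i,L')$ form an open set, which is nonempty by hypothesis. Its complement has dimension at most $\dim\bG_\beta$, so it meets the generic fiber $C$ in a finite set.
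\end{proof}

\begin{lemma}[Pl\"ucker]\label{lem:plucker}
Let $\Gamma\subset\bP^m$ be a curve of degree $\delta$ and geometric genus $g$ whose only singularities are nodes. Then a generic pencil of hyperplanes has $2(g+\delta-1)$ distinct members that are tangent to $\Gamma$ at a smooth point.
\end{lemma}

\begin{proof}
In a generic affine chart $\bC^m$, the pencil consists of the level sets of a generic linear function $h$. On the normalization of $\Gamma$, this function has $\delta$ simple poles, so $dh$ has $2(g+\delta-1)$ zeros. The branches of $\Gamma$ are smooth, so the forms $dh$ have no common zero as $h$ varies. By Bertini, the zeros of a generic $dh$ are simple and avoid the nodes. They are thus distinct points $x_k(h)\in\bC^m$, which are locally holomorphic in $h$. Since $x_k(h)$ is a critical point, the gradient of the critical value $h(x_k(h))$ with respect to $h$ is $x_k(h)$. These gradients are distinct, so the critical values are distinct for generic $h$.
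\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Irreducibility is Proposition \ref{prop:irr}. Fix $i$, and set $g=g_{\alpha+e_i}$ and $\delta=\delta_\alpha$. Let $L$ be given by generic forms $h_1,\ldots,h_d$. For $j\in[\ell]$, omitting $h_j$ gives a generic curve section
\[
C_j\,\,=\,\,X\cap\{\,h_a=0 \text{ for all } a\neq j\,\}.
\]
Let $h'$ be one more generic form on $\bP^{n_i}$. Replacing $h_i$ by $h_i-\lambda h'$, for $\lambda\in\bP^1$, gives a generic line $\Lambda=\{L_\lambda\}$ in the $i$th factor of $\bG_\alpha$. It meets $\cH^\alpha_X$ in $u_i$ points and $\hH^\alpha_X$ in $\hat u_i$ points. In particular, $u_i\leq\hat u_i$.

\smallskip
\emph{The bound.} Since $\delta>0$, the set $\pi_i(C_i)$ is infinite. By Lemma \ref{lem:components}, the function $f=h_i/h'$ is non-constant on every component of the normalization of $C_i$. It has degree $\delta$. By Riemann--Hurwitz, it has at most $2(g+\delta-1)$ critical values.

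Suppose $L_\lambda\in\hH^\alpha_X$. The points added when taking the closure in the definition of $\hH^\alpha_X$ have codimension at least two in $\bG_\alpha$, so $\Lambda$ avoids them. Hence $L_\lambda$ fails to be transverse to $X$ at some $p\in X_{\rm reg}$. The $d-1$ generic equations of $C_i$ have independent differentials on $T_pX$. So $C_i$ is smooth at $p$, and $d(h_i-\lambda h')$ vanishes on $T_pC_i$. Thus $\lambda$ is a critical value of $f$. This proves (\ref{eq:bound}).

\smallskip
Now let $X$ be polynodal. By Lemma \ref{lem:components}, the map $\pi_i$ has finite fibers on \emph{every} curve $C_j$. The nodal curve $\Gamma=\pi_i(C_i)$ lies in the linear space $M\subseteq\bP^{n_i}$ cut out by the forms in block $i$ other than $h_i$. We view a hyperplane of $M$ as a point of $\bG_\alpha$, by putting it in place of $L_i$. By Lemma \ref{lem:plucker}, applied to $\Gamma\subset M$ and the pencil $\Lambda$, the following two claims imply $u_i\geq2(g+\delta-1)$.

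\smallskip
\emph{Claim 1: The curve $\Gamma$ has degree $\delta$ and geometric genus $g$.}

Let $j\neq i$. The pairs $(p,q)\in C_j\times C_j$ with $p_i=q_i$ form a set of dimension one. If $p_j\neq q_j$, then vanishing at both points imposes two conditions on $h_j$. So the generic form $h_j$ vanishes on no such pair. Thus, for points $p,q\in X\cap L$, the equation $p_i=q_i$ implies $p_j=q_j$ for all $j$. Hence the $\delta$ points of $C_i$ lying over the generic hyperplane section $\Gamma\cap\{h_i=0\}$ have distinct images. This shows that $C_i\to\Gamma$ is birational and $\deg\Gamma=\delta$.

\smallskip
\emph{Claim 2: Every hyperplane of $M$ that is tangent to $\Gamma$ at a smooth point lies in $\cH^\alpha_X$.}

Let $p\in X\cap L$. By genericity, $p\in U$, the point $p_i$ is smooth on $\Gamma$, and $dh_1,\ldots,dh_d$ form a basis of $T_p^*X$. Let $v_1,\ldots,v_d$ be the dual basis. For $j\in[\ell]$, the vector $v_j$ spans $T_pC_j$. Its image $w_j=d\pi_i(v_j)\in T_{p_i}M$ is nonzero, because $\pi_i|_{C_j}$ has only finitely many critical points, and $h_j$ vanishes at none of them. For $j\neq i$ we have $dh_i(w_j)=0$ and $dh_i(w_i)=1$. So $w_j$ does not lie on the tangent line $\bC w_i$ of $\Gamma$.

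Hence a generic hyperplane $\{h=0\}$ of $M$ tangent to $\Gamma$ at $p_i$ satisfies $dh(v_i)=0$ and $dh(v_j)\neq0$ for all $j\in[\ell]\setminus\{i\}$. Replace $h_i$ by $h$. Up to scaling, the new differentials satisfy exactly one relation on $T_pX$, namely
\[
dh\,\,=\,\,\sum_{a\neq i}dh(v_a)\,dh_a .
\]
It involves every block, so we have a Hurwitz pair by (\ref{eq:relation}). As $h_i$ varies with $C_i$ fixed, $p_i$ runs through all but finitely many points of $\Gamma$. Thus a dense set of tangent hyperplanes lies in the closed set $\cH^\alpha_X$. This proves Claim 2, and with it the theorem.
\end{proof}

\begin{remark}\label{rmk:genus}
The theorem also holds if the genus of a reducible curve is taken to be the sum of the genera of its components. That can only increase the bound, and for polynodal $X$ it changes nothing, because $C_i$ is then irreducible. Here is the argument, which is from \cite{PSS}. Impose the equations of $C_i$ one at a time. If $Y$ is the current section and the next form is in block $j$, then $\dim\pi_j(Y)\geq2$, since otherwise $\pi_j(C_i)$ would be finite. For irreducible $Y$ with $\dim\pi_j(Y)\geq2$, the preimage in $Y$ of a generic hyperplane of $\bP^{n_j}$ is irreducible \cite[Th\'eor\`eme 6.3(4)]{Jou}. So $C_i$ is irreducible, and $u_i\geq2(\delta_\alpha-1)>0$. Hence, for polynodal $X$, the locus $\cH^\alpha_X$ is a hypersurface. As $u=\hat u$, it is the only hypersurface in $\hH^\alpha_X$.
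\end{remark}

\end{document}
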